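\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{indentfirst}
\title{On classification of Darboux integrable discrete 2D Toda lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\pa{\partial}
\def\ad{\mathop{\rm ad}\nolimits}
\def\ee{{\bf e}}
\def\ff{{\bf f}}
\def\hh{{\bf h}}
\def\eps{\varepsilon}

\newtheorem{proposition}{\sc Proposition}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{remark}{\sc Remark}
\newtheorem{example}{\sc Example}
\newtheorem{corollary}{\sc Corollary}
\newtheorem{definition}{\sc Definition}

\begin{document}

\maketitle
\begin{abstract}
Darboux integrable semidiscrete analogs of nondegenerate indecomposable exponential systems are classified for arbitrary steps, shifts and coefficients. They correspond to Dynkin diagrams with an automorphism. The conjectured semidiscrete version of the Shabat--Yamilov theorem is proved for any number of components. Purely discrete lattices of all these types, including the non-simply-laced $T$-systems, are shown to be Darboux integrable.
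\end{abstract}

\section{Introduction}

A hyperbolic system is called Darboux integrable if it has a complete family of integrals along each of its two characteristics. Few systems have this property, so within a given class one may hope to list them all. The model result concerns the {\it exponential systems}
\begin{equation}
\label{cont}
v_{xy}(a)=\exp\Bigl(-\sum_{b=1}^R K_{ab}v(b)\Bigr),\quad a=1,\dots,R.
\end{equation}
By the theorem of Shabat and Yamilov~\cite{ShY,LSS}, such a system with a nonsingular matrix $K$ is Darboux integrable exactly when a rescaling of the unknowns turns $K$ into the Cartan matrix of a semisimple Lie algebra. On a lattice the problem is much wider, because every $v(b)$ in every exponent may be replaced by its own weighted average of lattice values.

Two ways of making this choice have received most attention. In 2011 Habibullin, Zheltukhin and Yangubaeva~\cite{HZY} split the matrix $K$ into two triangular parts. For $K_{ii}=2$ their system reads
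\begin{equation}
\label{hab}
u_{n+1,x}(i)-u_{n,x}(i)=\exp\Bigl(-\sum_{j<i}K_{ij}u_n(j)-u_n(i)-u_{n+1}(i)-\sum_{j>i}K_{ij}u_{n+1}(j)\Bigr),
\end{equation}
up to the signs of $u$ and $x$. Its purely discrete version appeared in~\cite{GHY}. Smirnov proved Darboux integrability of both versions for the series $A$ and $C$ in~\cite{Sm15}, and of the system~(\ref{hab}) for all simple Lie algebras in~\cite{Sm23}. Much less is known in the opposite direction. The conjecture that~(\ref{hab}) is Darboux integrable {\it only} for Cartan matrices is stated by Zheltukhin and Bilen~\cite{ZB}, with a reference to~\cite{HZY}, and they prove it for two components. Scalar two-point chains were classified in~\cite{HZP}.

The second way uses steps that depend on the lengths of the roots. It leads to the lattice Toda equations of Inoue and Hikami~\cite{IH,In} and to the $T$-systems of Kuniba, Nakanishi and Suzuki~\cite{KNS}. For non-simply-laced algebras these systems differ from those of~\cite{HZY,GHY}, and we know of no general proof of their Darboux integrability.

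In this paper no rule of discretization is fixed in advance. We allow arbitrary steps, arbitrary shifts and arbitrary complex weights, and find all Darboux integrable semidiscrete analogs of~(\ref{cont}) with a nonsingular indecomposable matrix. They are labelled by a Dynkin diagram together with an automorphism. The identity automorphism gives the first family above. The other automorphisms give the second family and the $A_{2r}$ lattice written with a half step. We also prove the conjecture on~(\ref{hab}) for every matrix with $K_{ii}=2$, singular or not. In the purely discrete case we construct complete families of integrals for a class of lattices that contains both families, and we classify the systems on the square with two arbitrary real matrices.

We use characteristic algebras, which come from~\cite{ShY} and were adapted to semidiscrete systems in~\cite{HP,HZY}. The main step is to move the base point of the characteristic vector fields to infinity. The fields then become shift invariant, and any relation between them can be tested on finitely many lattice edges. The resulting fields are classical lattice screening operators. For the standard lattices such operators and their Serre relations are familiar (see~\cite{EF,FR,Scr}); here the relations are used in reverse, to recover the lattice. The purely discrete equations attached to two words have the form of the Fomin--Zelevinsky identities for generalized minors~\cite{FZ} (see also~\cite{SW,GM}). The link between diagram automorphisms and non-simply-laced quantum affine algebras is developed in~\cite{FO}.

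Section~\ref{seccont} recalls two facts from the continuous theory. The semidiscrete classification (Theorem~\ref{main}) and the conjecture (Theorem~\ref{conj}) are proved in Section~\ref{secsemi}. Section~\ref{secdisc} deals with purely discrete lattices (Theorems~\ref{words} and~\ref{square}).

\section{Continuous case}\label{seccont}

The results of this section are known; we put them in the form needed later. A {\it generalized Cartan matrix} has $K_{aa}=2$, nonpositive integer entries off the diagonal, and $K_{ab}=0\Leftrightarrow K_{ba}=0$. It is of {\it finite type} if it is the Cartan matrix of a semisimple Lie algebra. Our convention for the Chevalley generators is
$$
[\hh_b,\ee_a]=K_{ab}\ee_a,\quad [\hh_b,\ff_a]=-K_{ab}\ff_a,\quad [\ee_a,\ff_b]=\delta_{ab}\hh_a.
$$
Let $\mathfrak F$ be the free Lie algebra on the $\ee_a$. Denote by $\delta_a$ the derivation of $\mathfrak F$, with values in its extension by the $\hh_b$, such that $\delta_a(\ee_b)=\delta_{ab}\hh_a$.

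\begin{proposition}\label{kac}
Let $K$ be a generalized Cartan matrix. Suppose $\mathfrak F$ has an ideal of finite codimension that is homogeneous in each generator, contains no generator and is preserved by all $\delta_a$. Then $K$ is of finite type.
\end{proposition}
{\bf Proof}.

By~\cite[Theorem 1.2]{Kac}, $\mathfrak F$ is the positive part of the auxiliary algebra $\tilde{\mathfrak g}(K^t)$, and $\delta_a=-\ad\ff_a$. So the given ideal is an ideal of $\tilde{\mathfrak g}(K^t)$ that meets the Cartan subalgebra trivially. The Kac--Moody algebra is the quotient by the largest such ideal. Hence it has finitely many roots, which is equivalent to finite type~\cite[Proposition 4.9]{Kac}. $\square$

\medskip
For $K$ of finite type let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be the corresponding Lie algebra. Let $N_\pm$ be the unipotent subgroups of the simply connected group, and put $\Lambda=\sum_a\ee_a$. An automorphism $\sigma$ of the Dynkin diagram acts on $\mathfrak g$ by permuting the generators.

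\begin{proposition}\label{ds}
There are $\sigma$-invariant differential polynomials $I_1,\dots,I_R$ in an $\mathfrak h$-valued function $p(x)$ such that all $\pa_x^jI_s$ are independent, and $I_s(p)=I_s(\tilde p)$ whenever the operators $\pa_x-\Lambda-p$ and $\pa_x-\Lambda-\tilde p$ are conjugate by an $N_-$-valued function.
\end{proposition}
{\bf Proof}.

Choose a graded $\sigma$-invariant complement of $[\Lambda,\mathfrak n_-]$ in $\mathfrak h\oplus\mathfrak n_-$, with a basis $q_1,\dots,q_R$ of homogeneous eigenvectors of $\sigma$. By~\cite[Section 6]{DS}, the operator $\pa_x-\Lambda-p$ is $N_-$-conjugate to exactly one operator $\pa_x-\Lambda-\sum w_sq_s$, and the $w_s$ are differential polynomials in $p$. They are homogeneous if $\pa_x^jp$ has weight $j+1$. So the part of $w_s$ of highest degree is its part $P_s(p)$ without derivatives. The $P_s$ are independent generators of the invariants of the Weyl group~\cite{Ko}. Their Jacobian is nonzero, hence the $\pa_x^jP_s$ are independent, and so are the $\pa_x^jw_s$. It remains to take $I_s=w_s^N$, where $N$ is the order of $\sigma$. $\square$

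\section{Semidiscrete case}\label{secsemi}
\subsection{Discretizations and their integrals}

Let $T$ be the shift in $n$, let $d_1,\dots,d_r$ be positive integers, and let $C(T)$ be an $r\times r$ matrix of Laurent polynomials with complex coefficients. Consider the system
\begin{equation}
\label{gen}
u_{n+d_i,x}(i)-u_{n,x}(i)=\exp\Bigl(-\sum_{j=1}^r C_{ij}(T)u_n(j)\Bigr),\quad i=1,\dots,r.
\end{equation}
The variables $u_n(i)$ with $n\equiv\rho\pmod{d_i}$, arranged from left to right by increasing $n$, form a {\it chain} $a=(i,\rho)$. There are $R=d_1+\dots+d_r$ chains. The neighbours $u_n(i)$ and $u_{n+d_i}(i)$ are joined by an {\it edge} $e=(i,n)$ of {\it position} $n(e)=n$. We write the right-hand side of the corresponding equation as $E_e=\exp(-\ell_e)$, where $\ell_e$ is a linear form.

Let $Z_b$ be the sum of the operators $\pa/\pa u$ over all variables of the chain $b$. We call~(\ref{gen}) a {\it discretization} of~(\ref{cont}) if
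$$
Z_b(\ell_e)=K_{ab}\quad\hbox{for all edges } e\in a.
$$
This says that the exponents become those of~(\ref{cont}) when each chain is replaced by one function. If all $d_i=1$, the condition always holds, with $K=C(1)$.

\begin{definition}\label{def}
\rm
The dynamic variables of~(\ref{gen}) are all $u_n(i)$ and the $x$-derivatives of those with $0\leqslant n<d_i$. An {\it $x$-integral} is a function $J$ of $x$ and finitely many $u_n(i)$ such that $D_xJ=0$. An {\it $n$-integral} is a function $I$ of $x$ and finitely many dynamic variables such that $TI=I$. A family of $r$ $x$-integrals is {\it complete} if all their shifts are functionally independent for fixed $x$. A family of $R$ $n$-integrals is {\it complete} if the same holds for all their total $x$-derivatives. The system is {\it Darboux integrable} if it has both complete families.
\end{definition}
Integrals are locally analytic. As usual, any finite set of their shifts is understood to have a common domain. Families that are essentially independent in the sense of~\cite{HZY,Sm15} are complete, so our necessary conditions apply under that definition too.

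We now describe the answer. Let $\Gamma$ be a connected Dynkin diagram with Cartan matrix $K$, and let $\sigma$ be an automorphism of $\Gamma$. Apart from the identity, there are the involutions of $A_R$, $D_R$, $E_6$ and the automorphisms of order three of $D_4$. Number the orbits of $\sigma$ so that their sizes satisfy $d_1\leqslant\dots\leqslant d_r$. The following facts can be read off the diagrams.
\begin{itemize}
\item Adjacency of distinct orbits defines a tree.
\item If the orbits $i<j$ are adjacent, then $d_i$ divides $d_j$, and each node of the orbit $j$ has exactly one neighbour in the orbit $i$.
\item Two nodes of one orbit are adjacent only in the middle orbit of $A_{2r}$.
\end{itemize}
For adjacent orbits $i,j$ put $k_{ij}=K_{ab}$, where $a\in i$ and $b\in j$ are adjacent nodes. For nonadjacent orbits put $k_{ij}=0$. The {\it lattice of type} $(\Gamma,\sigma)$ is the system~(\ref{gen}) with
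\begin{equation}
\label{normal}
C_{ii}=1+T^{d_i},\qquad C_{ij}=k_{ij}\bigl(T^{d_i}+T^{2d_i}+\dots+T^{d_j}\bigr),\quad C_{ji}=k_{ji}\quad (i<j),
\end{equation}
except that $C_{ii}=1-T+T^2$ for the middle orbit of the involution of $A_{2r}$.

\begin{theorem}\label{main}
Let~(\ref{gen}) be a discretization of an exponential system with a nonsingular indecomposable matrix $K$. It is Darboux integrable if and only if a renumbering and a substitution $u_n(i)\to\lambda_iu_{n+s_i}(i)+\mu_i$ turn it into the lattice of some type $(\Gamma,\sigma)$. For $R\geqslant2$ this form is already forced by a complete family of $x$-integrals.
\end{theorem}
The proof occupies Subsections~\ref{constr}--\ref{nint}.

\begin{example}
\rm
For $\sigma={\rm id}$ formula~(\ref{normal}) gives~(\ref{hab}). The involutions of $A_{2r-1}$, $D_{r+1}$, $E_6$ and the triality of $D_4$ give the $\tau$-function form of the lattices of~\cite{IH,In} for $B_r$, $C_r$, $F_4$ and $G_2$. For the involution of $A_3$ put $\alpha_n=\exp u_n(1)$ and $\beta_n=\exp u_n(2)$. The equations are
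$$
\Bigl(\ln\frac{\alpha_{n+1}}{\alpha_n}\Bigr)_x=\frac{\beta_{n+1}\beta_{n+2}}{\alpha_n\alpha_{n+1}},\qquad
\Bigl(\ln\frac{\beta_{n+2}}{\beta_n}\Bigr)_x=\frac{\alpha_n}{\beta_n\beta_{n+2}},
$$
and one of the $x$-integrals is
$$
\frac{\alpha_{n+1}}{\alpha_n}+\frac{\alpha_{n-1}\beta_{n+2}}{\alpha_n\beta_n}+\frac{\alpha_{n-1}\beta_{n-2}}{\alpha_{n-2}\beta_n}+\frac{\alpha_{n-3}}{\alpha_{n-2}}.
$$
\end{example}

\begin{remark}
\rm
Some nondegeneracy is needed, as in the continuous case. Let $r=2$, $d_1=d_2=1$ and let all $C_{ij}=1+T$. Then $u(1)+u(2)$ satisfies the semidiscrete Liouville equation and $u(1)-u(2)$ satisfies the wave equation, so this system is Darboux integrable.
\end{remark}

\subsection{Construction of integrals}\label{constr}

We prove sufficiency for a wider class of lattices. Let $K$ be of finite type. By a {\it word} we mean a periodic sequence $(a_k)_{k\in\mathbb Z}$ of nodes in which every node occurs. The lattice of this word has unknowns $v_k(b)$, subject to $v_k(b)=v_{k-1}(b)$ for $b\ne a_k$ and to
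\begin{equation}
\label{word}
\pa_x\bigl(v_k(a)-v_{k-1}(a)\bigr)=E_k:=\exp\Bigl(-v_k(a)-v_{k-1}(a)-\sum_{b\ne a}K_{ab}v_k(b)\Bigr),\quad a=a_k.
\end{equation}
Each letter brings one new variable $t_k=\exp(v_k(a_k)-v_{k-1}(a_k))$. Put
\begin{equation}
\label{L}
H_k=\sum_b v_k(b)\hh_b,\qquad L_k=\exp(t_k^{-1}\ff_{a_k})\,t_k^{\hh_{a_k}}.
\end{equation}
Let $\omega_a$ be a highest vector of the $a$-th fundamental module. Let $\omega_a^*$ be the coordinate along the lowest weight space of that module. For an integer $M>0$ define
\begin{equation}
\label{J}
J_k=\langle\omega_a^*,L_{k-M}\cdots L_{k-1}L_k\,\omega_a\rangle,\quad a=a_k.
\end{equation}

\begin{proposition}\label{integrals}
On solutions of~(\ref{word}) the functions $I_s(\pa_xH_k)$ do not depend on $k$, and $D_xJ_k=0$. If $M$ is large, the Laurent polynomials $J_k$, $k\in\mathbb Z$, in the variables $t_j$ are independent.
\end{proposition}
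{\bf Proof}.

Let $a=a_k$, $Y_k=\exp(E_k\ff_a)$, $Q_k=\Lambda+\pa_xH_k$ and $\gamma=\sum_bK_{ab}\pa_xv_{k-1}(b)$. Equation~(\ref{word}) gives $\pa_xE_k=-E_k(\gamma+E_k)$. Therefore
$$
Y_k^{-1}Q_{k-1}Y_k=Q_{k-1}+E_k\hh_a-(E_k^2+\gamma E_k)\ff_a=Q_k+Y_k^{-1}\pa_xY_k.
$$
Thus $Y_k^{-1}(\pa_x-Q_{k-1})Y_k=\pa_x-Q_k$, and the first claim follows from Proposition~\ref{ds}.

Since $L_k=\exp(-H_{k-1})Y_k\exp(H_k)$, the same identity gives
$$
\pa_xL_k=P_{k-1}L_k-L_kP_k,\qquad P_k=\exp(-\ad H_k)\Lambda\in\mathfrak n_+.
$$
The derivative of the product in~(\ref{J}) telescopes. The two remaining terms vanish because $\mathfrak n_+$ annihilates both $\omega_a$ and $\omega_a^*$.

Finally, $L_k\omega_a=t_k\omega_a+\ff_a\omega_a$. So, up to an exponential factor, $\pa J_k/\pa t_k$ equals $\langle\omega_a^*,Y_{k-M}\cdots Y_{k-1}\omega_a\rangle$. This is a polynomial in the $E_j$, which are independent because each contains a new variable. A lowest vector has the form $\ff_{b_1}\cdots\ff_{b_s}\omega_a$, and for large $M$ the sequence $b_1,\dots,b_s$ is a subsequence of any $M$ consecutive letters. The corresponding monomial has a nonzero coefficient. Hence $J_k$ depends on $t_k$ and on no later variable, which proves independence. $\square$

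\medskip
The lattice of type $(\Gamma,\sigma)$ is of the form~(\ref{word}). To see this, choose a node $\nu_i$ in each orbit so that adjacent orbits have adjacent representatives, and identify $\sigma^\rho\nu_i$ with the chain $(i,\rho)$. For adjacent orbits $i<j$, the chains $(i,\rho)$ and $(j,\rho')$ are then adjacent exactly when $\rho\equiv\rho'\pmod{d_i}$. Number the edges $(i,n)$ by increasing $n$, and for equal $n$ by decreasing $i$. Let $a_k$ be the chain of the $k$-th edge. Let $v_k(b)$ be the variable of the chain $b$ that separates its edges with numbers $\leqslant k$ from the others. Then~(\ref{word}) becomes~(\ref{gen}),~(\ref{normal}).

Here $a_{k+r}=\sigma a_k$ and $TH_k=\sigma^{-1}H_{k+r}$. So $TJ_k$ is a nonzero constant multiple of $J_{k+r}$, and $J_1,\dots,J_r$ form a complete family of $x$-integrals. The $I_s$ are $\sigma$-invariant, so they form a complete family of $n$-integrals. This proves sufficiency in Theorem~\ref{main}.

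\subsection{Characteristic algebra}\label{char}

In this subsection~(\ref{gen}) is a discretization of~(\ref{cont}) that satisfies the following condition:
\begin{quote}
$(*)$ $\det C(T)\not\equiv0$, the rows of $K$ are pairwise distinct, and $K$ has no zero row or column.
\end{quote}
It holds if $K$ is nonsingular. Indeed, $T$ permutes the chains, $K$ commutes with this permutation, and $C(1)$ is the restriction of $K$ to the invariant vectors. Under $(*)$ the forms $\ell_e$ are linearly independent, so the $E_e$ may be treated as indeterminates.

For $e=(i,n)$ let $\theta_e=\sum_{k\geqslant1}\pa/\pa u_{n+kd_i}(i)$. Put
$$
\xi_e=E_e\theta_e,\qquad X_a=\sum_{e\in a}\xi_e,\qquad X_a^0=X_a-\Bigl(\sum_{e\in a,\ n(e)<0}E_e\Bigr)Z_a.
$$
The coefficients of $X_a^0$ are finite sums. Those of $X_a$ lie in the integral domain $\mathcal S$ of formal series of bounded degree in the $E_e$. A field $Y$ with coefficients in $\mathcal S$ of uniformly bounded degree acts on $\mathcal S$ by the rule $Y(E_e)=-E_eY(\ell_e)$. This action sends every monomial to a multiple of itself, so it is well defined on infinite sums. For the same reason, {\it setting any collection of the $E_e$ equal to zero respects commutators}. We have
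\begin{equation}
\label{weights}
[Z_b,X_a]=-K_{ab}X_a,\qquad [Z_b,X_a^0]=-K_{ab}X_a^0.
\end{equation}

Let $\mathfrak L^0$ be the Lie algebra over $\mathbb C$ generated by all $Z_a$ and $X_a^0$. This is the {\it characteristic algebra}. Let $\mathfrak L$ be the Lie algebra generated by all $Z_a$ and $X_a$. The {\it rank} of a set of fields is the supremum of the sizes of the nonzero minors formed from their coefficients.

\begin{proposition}\label{rank}
If there is a complete family of $x$-integrals, then $\mathfrak L^0$ has finite rank.
\end{proposition}
{\bf Proof}.

On functions of $x$ and the $u_n(i)$ we have
$$
D_x=\pa_x+\sum_aX_a^0+\sum_{a=(i,\rho)}u_{\rho,x}(i)Z_a,\qquad 0\leqslant\rho<d_i.
$$
So an $x$-integral is annihilated by the $Z_a$ and by $\pa_x+\sum X_a^0$. By~(\ref{weights}) and $(*)$, the summands of the last operator have distinct weights with respect to the $Z_b$. Hence each of them annihilates the integral, and so does all of $\mathfrak L^0$.

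Suppose the integrals depend on the $u_n$ with $0\leqslant n\leqslant w$. Any $N$ consecutive positions carry $rN$ variables and at least $r(N-w)$ independent integrals. So the coefficients at these positions form a matrix of rank at most $rw$ on an open set. Its minors are entire functions, so the bound holds everywhere. $\square$

\begin{proposition}\label{finite}
If $\mathfrak L^0$ has finite rank, then $\mathfrak L$ is finite-dimensional over $\mathbb C$.
\end{proposition}
{\bf Proof}.

The $\mathcal S$-span of $\mathfrak L^0$ is closed under commutators and contains the $X_a$. So $\mathfrak L$ has finite rank too. Let $d$ be a common multiple of the $d_i$. Every $Y\in\mathfrak L$ commutes with $T^d$. Also, there is a constant $N_Y$ such that $Y(u_n(i))$ contains only $E_e$ with $n(e)\leqslant n+N_Y$. Both properties hold for the generators and pass to commutators.

Thus all coefficients lie in the subring of series whose positions are bounded above. Let $\mathcal F$ be the field of fractions of this subring, and choose a maximal $\mathcal F$-independent set $Y_1,\dots,Y_p$ in $\mathfrak L$. Each $Y\in\mathfrak L$ has a unique expansion $\sum\varphi_kY_k$ with $\varphi_k\in\mathcal F$. By uniqueness, $T^d\varphi_k=\varphi_k$.

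It remains to show that a $T^d$-invariant element $\varphi=F/G$ of $\mathcal F$ is constant. Shifting $F$ and $G$ far to the left removes any given $E_e$ from them, so $\pa\varphi/\pa E_e=0$ for all $e$. That is, $G\,\pa F/\pa E_e=F\,\pa G/\pa E_e$. Set to zero all variables outside a finite set, chosen so large that $G$ stays nonzero. The two resulting polynomials are proportional, and the factor does not change when the set is enlarged. Hence $F$ is a constant multiple of $G$. $\square$

\begin{proposition}\label{cartan}
If $\mathfrak L^0$ has finite rank, then all $K_{aa}\ne0$. After the rescaling of the $u(i)$ that makes $K_{aa}=2$, the matrix $K$ is a Cartan matrix of finite type, and
\begin{equation}
\label{serre}
(\ad X_a)^{1-K_{ba}}X_b=0,\quad a\ne b.
\end{equation}
\end{proposition}
{\bf Proof}.

Let $P$ be a homogeneous Lie polynomial of degree at least two with $P(X_1,\dots,X_R)=0$. We claim that
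\begin{equation}
\label{lower}
\frac{d}{d\eps}\Big|_{\eps=0}P(X_1,\dots,X_a+\eps Z_a,\dots,X_R)=0.
\end{equation}
It is enough to check this after setting $E_e=0$ outside an arbitrary finite set $S$. Take an edge $g\in a$ so far to the left that $\theta_g(E_e)=Z_a(E_e)$ and $\theta_e(E_g)=0$ for all $e\in S$. If $Y$ is any commutator of the $\xi_e$ with $e\in S$, then $Y(E_g)=0$ and $[\xi_g,Y]=E_g[Z_a,Y]$. Now restrict the relation $P=0$ to $S\cup\{g\}$. Its part linear in $E_g$ is $E_g$ times the restriction of~(\ref{lower}) to $S$. This proves the claim.

A commutator with $k_a$ factors $X_a$ has degree $k_a$ in the $E_e$, $e\in a$. So, by Proposition~\ref{finite}, all sufficiently long commutators of the $X_a$ vanish. For $a\ne b$ let $N\geqslant1$ be the least number with $(\ad X_a)^NX_b=0$. Formula~(\ref{lower}) gives
$$
\sum_{k=0}^{N-1}(K_{ba}+kK_{aa})\,(\ad X_a)^{N-1}X_b=0,\quad\hbox{so}\quad K_{ba}=-\frac{N-1}{2}K_{aa}.
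$$
Since $K$ has no zero column, $K_{aa}\ne0$. Rescale the $u(i)$ so that $K_{aa}=2$; this only multiplies our fields by constants. Then $K_{ba}=1-N$, which proves~(\ref{serre}). Each of the equalities $K_{ba}=0$ and $K_{ab}=0$ means $[X_a,X_b]=0$. So $K$ is a generalized Cartan matrix.

By~(\ref{weights}), the assignment $\ee_a\mapsto X_a$, $\hh_a\mapsto-Z_a$ is a homomorphism. Its kernel in $\mathfrak F$ has finite codimension, is homogeneous in each generator and contains no generator. By~(\ref{lower}) it is preserved by the $\delta_a$. Proposition~\ref{kac} completes the proof. $\square$

\medskip
The rescaling puts constant factors in front of the exponentials in~(\ref{gen}). If $K$ is nonsingular, they are removed by adding constants to the $u(i)$.

\subsection{Reconstruction of the exponents}\label{rigid}

So far only the sums $K_{ab}$ of the weights are known. The relations~(\ref{serre}) determine the individual weights as well.

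\begin{proposition}\label{rigidity}
Let $K$ be nonsingular and indecomposable, let $R\geqslant2$, and let $\mathfrak L^0$ have finite rank. Then the substitutions of Theorem~\ref{main} turn~(\ref{gen}) into the lattice of some type $(\Gamma,\sigma)$.
\end{proposition}
{\bf Proof}.

By Proposition~\ref{cartan} we may assume that $K$ is the Cartan matrix of a connected Dynkin diagram $\Gamma$, whose nodes are the chains. For edges $e\in a$ and $f\in b$ put
$$
\kappa_{ef}=\theta_f(\ell_e),\quad\hbox{so that}\quad \xi_f(E_e)=-\kappa_{ef}E_eE_f.
$$
This number equals $K_{ab}$ if $f$ is far to the left of $e$, and it is zero if $f$ is far to the right. If $f'$ is the edge following $f$, then the variable between them enters $\ell_e$ with the coefficient $\kappa_{ef}-\kappa_{ef'}$. So it suffices to find all the $\kappa_{ef}$.

The reflection $n\to-n$, $x\to-x$ gives another system of the form~(\ref{gen}) with the same $K$. It changes $X_a^0$ by a sign and a polynomial multiple of $Z_a$, so the rank stays finite. Therefore every conclusion has a {\it mirror image}, in which left and right are exchanged and $\kappa_{ef}$ is replaced by $K_{ab}-\kappa_{ef}$.

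Fix chains $a\ne b$ and put $m=-K_{ba}$, $m'=-K_{ab}$. Keep only one edge $f$ of the chain $b$ in~(\ref{serre}), and then apply the result to a variable of $b$ to the right of $f$. This gives
\begin{equation}
\label{two}
(\ad X_a)^{m+1}\xi_f=0,\qquad X_a^{m+1}(E_f)=0.
\end{equation}
If $m=0$, the second relation shows that $\ell_f$ contains no variable of $a$. In Steps 1--4 we assume $m,m'\geqslant1$. Every chain has a neighbour, so Steps 1 and 2 apply to all chains.

{\it Step 1: $\kappa_{ee}=1$.} Keeping one edge $e\in a$ in the second relation~(\ref{two}), we get
\begin{equation}
\label{prod}
\prod_{k=0}^m(\kappa_{fe}+k\kappa_{ee})=0.
\end{equation}
For $f$ far to the right, $\kappa_{fe}=-m$. Hence $\kappa_{ee}=m/k\geqslant1$ for some $1\leqslant k\leqslant m$. The mirror image of this inequality is $2-\kappa_{ee}\geqslant1$. So $\kappa_{ee}=1$.

{\it Step 2: the variables of the chain itself.} Number the edges of $a$ consecutively as $e_k$. By shift invariance, $\kappa_{e_ke_l}$ depends only on $l-k$. Suppose it is nonzero for some $l>k$. Let $s>0$ be the largest such difference, and let $\mu\ne0$ be the corresponding value. Fix $f\in b$, and let $e_0$ be the rightmost edge with $\kappa_{fe_0}\ne0$. Consider the monomial
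$$
E_fE_{e_0}E_{e_s}E_{e_{2s}}\cdots E_{e_{ms}}
$$
in $X_a^{m+1}(E_f)$. By the choice of $e_0$, the factor $E_{e_0}$ must be produced first. By the choice of $s$, the other factors must follow in the order written. So the coefficient is $-\kappa_{fe_0}(-\mu)^m\ne0$, which contradicts~(\ref{two}).

Thus $\kappa_{ee'}=0$ for $e'\in a$ to the right of $e$. By the mirror argument, $\kappa_{ee'}=2$ for $e'$ to the left of $e$. Hence the part of $\ell_e$ belonging to the chain of $e$ is the sum of the two ends of $e$.

{\it Step 3: two edges of adjacent chains.} Let $e\in a$, $f\in b$, $p=-\kappa_{fe}$ and $q=-\kappa_{ef}$. By~(\ref{prod}), $p$ and $q$ are integers with $0\leqslant p\leqslant m$ and $0\leqslant q\leqslant m'$. Put $c_k=p(p-1)\cdots(p-k+1)$, with $c_0=1$. Induction on $k\geqslant1$ gives
$$
(\ad\xi_e)^k\xi_f=E_e^kE_f\,(c_k\theta_f-kq\,c_{k-1}\theta_e).
$$
By~(\ref{two}) this vanishes for $k=m+1$. So $p=m$ implies $q=0$. The mirror statement is that $p=0$ implies $q=m'$. Exchanging $a$ and $b$ gives the two converse implications. In finite type one of $m,m'$ equals $1$, so only two cases remain:
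$$
(p,q)=(m,0),\ \hbox{written } e\prec f;\qquad (p,q)=(0,m'),\ \hbox{written } f\prec e.
$$

{\it Step 4: monotonicity.} Let $e\prec f$, and let $e'\in a$ lie to the left of $e$. Suppose $f\prec e'$. Then $\kappa_{fe}=-m$, $\kappa_{fe'}=0$ and $\kappa_{ee'}=2$. In the monomial $E_fE_eE_{e'}^m$ of $X_a^{m+1}(E_f)$, the factor $E_e$ must be produced first. So its coefficient is $m(-2)(-3)\cdots(-m-1)\ne0$. This contradiction shows that $e'\prec f$.

Consequently $\ell_f$ contains exactly one variable of each adjacent chain $a$. Its coefficient is $K_{ba}$, and it separates the edges $e\prec f$ from the other edges of $a$.

{\it Step 5: the normal form.} The shift $T$ induces an automorphism $\sigma$ of $\Gamma$, whose orbits are the indices $i$ and have sizes $d_i$. Number them so that $d_1\leqslant\dots\leqslant d_r$. For nonadjacent orbits $C_{ij}=0$. For adjacent orbits $i<j$, each chain of $j$ has one neighbour in $i$, so Step 4 gives $C_{ji}=k_{ji}T^s$ for some $s$. The orbits form a tree, so substitutions $u_n(i)\to u_{n+s_i}(i)$ make all these exponents $s$ zero.

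Now the edges $(i,n)$ and $(j,n')$ lie in adjacent chains exactly when $n\equiv n'\pmod{d_i}$. In that case $(i,n)\prec(j,n')$ exactly when $n<n'$. By Steps 3 and 4, $\ell_{(i,n)}$ contains precisely those $u_{n'}(j)$ for which $n<n'\leqslant n+d_j$ and $n'\equiv n\pmod{d_i}$. This is the entry $C_{ij}$ of~(\ref{normal}).

Step 2 gives $C_{ii}=1+T^{d_i}$ unless the orbit $i$ consists of two adjacent nodes. In that case $C_{ii}=1+T^2-T^s$ with $s$ odd. For odd $n'-n$ the relation $(i,n')\prec(i,n)$ then means $n'-n<s$. By Step 3, exactly one of the inequalities $1<s$ and $-1<s$ holds. So $s=1$. $\square$

\medskip
Propositions~\ref{rank} and~\ref{rigidity} prove necessity in Theorem~\ref{main} for $R\geqslant2$.

\subsection{Obstructions given by $n$-integrals}\label{nint}

The scalar case, and the systems~(\ref{hab}) with two equal rows, require the second family of integrals. Let all $d_i=1$ and $C=A+BT$ with $\det B\ne0$. For $N,s\geqslant1$ the derivative $\pa_x^su_N$ is a polynomial in the derivatives of $u_0$ and in the $E_e$ with $0\leqslant n(e)<N$.

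\begin{proposition}\label{bounded}
If there is a complete family of $n$-integrals, then the rank of the Jacobi matrix of $\pa_xu_N,\dots,\pa_x^Mu_N$ with respect to these $E_e$ is bounded by a constant independent of $M$, $N$ and the point.
\end{proposition}
{\bf Proof}.

Comparing the extreme shifts in $TI=I$ shows that an $n$-integral does not contain $u_n$ with $n\ne0$. Let the integrals have order at most $w$. Together with their derivatives they give $r(M-w+1)$ independent functions of the $r(M+1)$ variables $u_N,\dots,\pa_x^Mu_N$. Since $T^NI=I$, the values of these functions do not depend on $u_1,\dots,u_N$. So on an open set the rank with respect to $u_1,\dots,u_N$ is at most $rw$. As $\det B\ne0$, these variables can be replaced by the $E_e$. The minors are then polynomials, so the bound holds at all points. $\square$

\medskip
{\bf End of the proof of Theorem~\ref{main}}.

Let $R=1$, and normalize $C(1)=2$. Besides $x$, an $x$-integral $J$ depends only on the differences $z_n=u_{n+1}-u_n$, and it satisfies $\sum E_n\,\pa J/\pa z_n=0$. If $C$ contained a power $T^s$ with $s>1$, the last nonzero summand would depend on a variable absent from all the others. The mirror argument excludes $s<0$. So $C=2-\beta+\beta T$, and after a reflection we may assume $\beta\ne0$. We must show that $\beta=1$. Such chains are covered by~\cite{HZP}, but there is a short direct proof.

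Take $u_0$ constant, and introduce the formal series $y_n(x)=\int_0^x\exp(2u_n(0)-2u_n(x'))\,dx'$. Then $y_0=x$. Integrating the equation gives $y_{n+1}=F_\eps(y_n)$, where $\eps=E_n|_{x=0}$ and
$$
F_\eps(y)=\int_0^y(1+\beta\eps\eta)^{-2/\beta}d\eta=y-\eps y^2+\frac{2+\beta}{3}\eps^2y^3+\dots
$$
The first $M$ derivatives of $u_N$ at zero are coordinates of $y_N$ in the unipotent group $G_M$ of series $y+O(y^2)$ modulo $y^{M+2}$. The Zariski closures of the sets of $N$-fold compositions of the maps $F_\eps$ are irreducible and increase with $N$. So they stabilize to a closed submonoid of $G_M$, which is a subgroup. Its Lie algebra contains
$$
\ln F_\eps=-\eps y^2\pa_y+\frac{\beta-1}{3}\eps^2y^3\pa_y+O(\eps^3)
$$
for all $\eps$. If $\beta\ne1$, it contains $y^2\pa_y$ and $y^3\pa_y$, which generate the Lie algebra of $G_M$. The rank in Proposition~\ref{bounded} then reaches $M$ for large $N$. Since $M$ is arbitrary, this is impossible. $\square$

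\begin{theorem}\label{conj}
Let $K$ be any complex square matrix with $K_{ii}=2$. The system~(\ref{hab}) is Darboux integrable if and only if $K$ is the Cartan matrix of a semisimple Lie algebra.
\end{theorem}
{\bf Proof}.

Sufficiency is the theorem of~\cite{Sm23}; it also follows from Proposition~\ref{integrals}. For necessity, note that $C=A+BT$ with unitriangular $A$ and $B$. If the rows of $K$ are distinct, then $(*)$ holds, and Propositions~\ref{rank} and~\ref{cartan} apply.

Suppose the rows $a<b$ coincide, so that $K_{ab}=K_{ba}=2$. In Proposition~\ref{bounded} set to zero the derivatives of $u_0$ and all $E_e$ outside the chains $a,b$. List the remaining edges as $(b,0),(a,0),(b,1),(a,1),\dots$, and let $s_k$ be the sum of $E_e$ over the first $k$ of them. The equations give $\pa_xs_k=-s_k^2$ and $\pa_xu_N(a)=\sum_{k=1}^{2N}(-1)^ks_k$. Hence
$$
\pa_x^ju_N(a)=(-1)^{j-1}(j-1)!\sum_{k=1}^{2N}(-1)^ks_k^j.
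$$
For $j=1,\dots,2N$ the Jacobian with respect to the $s_k$ is a nonzero multiple of the Vandermonde determinant. So the rank is unbounded, and there is no complete family of $n$-integrals. $\square$

\section{Purely discrete case}\label{secdisc}
\subsection{Lattices defined by two words}

Let $K$ be of finite type, and let $(a_k)$ and $(b_l)$ be two words. Consider unknowns $\tau_{k,l}(a)$ such that $\tau_{k,l}(a)=\tau_{k-1,l}(a)$ for $a\ne a_k$, $\tau_{k,l}(a)=\tau_{k,l-1}(a)$ for $a\ne b_l$, and
\begin{equation}
\label{dword}
\tau_{k,l}(a)\tau_{k-1,l-1}(a)-\tau_{k,l-1}(a)\tau_{k-1,l}(a)=\Pi_{k,l}(a):=\prod_{c\ne a}\tau_{k,l}(c)^{-K_{ac}}
\end{equation}
for $a=a_k=b_l$. The dynamic variables are the distinct unknowns on one row and one column. An integral is a function of finitely many variables of a row that takes the same value on all rows, or a similar function of a column. As in Definition~\ref{def}, a complete family has one integral for each letter in a period of the word, and all shifts of these integrals by periods are independent.

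\begin{theorem}\label{words}
The lattice~(\ref{dword}) is Darboux integrable for every matrix $K$ of finite type and every pair of words. Complete families are given by~(\ref{J}), evaluated on a row and on a column.
\end{theorem}
{\bf Proof}.

Put $a=a_k$ and $b=b_l$. Define $L_{k,l}$ by~(\ref{L}) with $t=\tau_{k,l}(a)/\tau_{k-1,l}(a)$, and let
$$
U_{k,l}=\exp(F_{k,l}\ee_b),\qquad F_{k,l}=\frac{\Pi_{k,l}(b)}{\tau_{k,l-1}(b)\tau_{k,l}(b)}.
$$
We claim that
\begin{equation}
\label{zc}
L_{k,l}U_{k,l}=U_{k-1,l}L_{k,l-1}.
\end{equation}
If $a\ne b$, then $L_{k,l}=L_{k,l-1}$. Conjugation by this element multiplies $\ee_b$ by $t^{K_{ba}}$, while $F_{k,l}=t^{-K_{ba}}F_{k-1,l}$. So~(\ref{zc}) holds.

If $a=b$, all four factors lie in one subgroup $SL_2$, and $\Pi(a)$ has the same value $\Pi$ at the four corners. Write $\tau_{ij}=\tau_{k-1+i,l-1+j}(a)$. The two sides of~(\ref{zc}) are
$$
\begin{pmatrix}\dfrac{\tau_{11}}{\tau_{01}}&\dfrac{\Pi}{\tau_{10}\tau_{01}}\\[3mm] 1&\dfrac{\Pi+\tau_{10}\tau_{01}}{\tau_{10}\tau_{11}}\end{pmatrix}
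\quad\hbox{and}\quad
\begin{pmatrix}\dfrac{\Pi+\tau_{10}\tau_{01}}{\tau_{00}\tau_{01}}&\dfrac{\Pi}{\tau_{10}\tau_{01}}\\[3mm] 1&\dfrac{\tau_{00}}{\tau_{10}}\end{pmatrix}.
$$
They agree by~(\ref{dword}).

It follows that passing to the next row multiplies the product in~(\ref{J}) on both sides by elements of $N_+$. This does not change $J_k$. Independence was proved in Proposition~\ref{integrals}. Exchanging the two words gives the second family. $\square$

\begin{example}\label{exghy}
\rm
The words with periods $(r,\dots,1)$ and $(1,\dots,r)$ give the lattices of~\cite{GHY}:
\begin{multline}
\label{ghy}
\tau_{n+1,m+1}(i)\tau_{n,m}(i)-\tau_{n+1,m}(i)\tau_{n,m+1}(i)=\\
=\prod_{j<i}\tau_{n,m+1}(j)^{-K_{ij}}\prod_{j>i}\tau_{n+1,m}(j)^{-K_{ij}}.
\end{multline}
Here $n$ and $m$ count periods. The Jacobi matrix of $J_1,\dots,J_r$ with respect to the highest shifts is triangular with nonzero diagonal. So these integrals are also essentially independent in the sense of~\cite{Sm15}.
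\end{example}

\begin{corollary}
The $T$-systems~\cite{KNS} of types $B_r$, $C_r$, $F_4$ and $G_2$, considered for all integer values of the level index, are Darboux integrable.
\end{corollary}
{\bf Proof}.

Let $\sigma$ be the involution of $A_{2r-1}$, $D_{r+1}$, $E_6$ or the triality of $D_4$, respectively. Take both words equal to the word of type $(\Gamma,\sigma)$ from Subsection~\ref{constr}. The distinct unknowns are $\tau_{n,m}(i)$ with $n\equiv m\pmod{d_i}$, and~(\ref{dword}) becomes
$$
\tau_{n+d_i,m+d_i}(i)\tau_{n,m}(i)-\tau_{n+d_i,m}(i)\tau_{n,m+d_i}(i)=\prod_{j<i}\tau_{n,m}(j)\prod_{j>i}\prod_{n',m'}\tau_{n',m'}(j).
$$
Here $j$ runs over the orbits adjacent to $i$. The last product is over $n<n'\leqslant n+d_j$ and $m<m'\leqslant m+d_j$ with $n'\equiv n\pmod{d_i}$ and $n'\equiv m'\pmod{d_j}$. Choose constants $c_i$ with $c_i=c_j+d_j$ for adjacent $i<j$, and put
$$
\tau_{n,m}(i)=T^{(i)}_{(n-m)/d_i}\Bigl(\frac{n+m+c_i}{d_r}\Bigr).
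$$
This gives the equations of~\cite[Section 2]{KNS}, with the nodes renumbered. The full $T$-system is a union of uncoupled copies of this lattice, obtained by adding a common constant to the $c_i$. $\square$

\subsection{Classification on the square}

The triangular splitting in~(\ref{ghy}) and the value $K_{ii}=2$ are both forced by Darboux integrability. Let $A$ and $B$ be real $r\times r$ matrices, and consider the real system
\begin{equation}
\label{quad}
\exp(u_{n+1,m+1}+u_{n,m}-u_{n+1,m}-u_{n,m+1})=1+\exp(-Au_{n,m+1}-Bu_{n+1,m}),
\end{equation}
read componentwise. An {\it $m$-integral} is a function of finitely many variables of a row that does not change under $m\to m+1$. A complete family consists of $r$ such functions with independent shifts in $n$. The $n$-integrals are defined symmetrically.

\begin{theorem}\label{square}
Let $r\geqslant2$, and let $K=A+B$ be nonsingular and indecomposable. The system~(\ref{quad}) has a complete family of $m$-integrals if and only if $K$ is the Cartan matrix of a simple Lie algebra and, after a renumbering, $A$ is lower unitriangular and $B$ is upper unitriangular. In that case it is Darboux integrable.
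\end{theorem}
{\bf Proof}.

For such matrices~(\ref{quad}) is the lattice~(\ref{ghy}) with $\tau=\exp u$. Conversely, suppose that there is a complete family of $m$-integrals of order at most $w$. We use the notation of Subsection~\ref{char} for the semidiscrete system with $C=A+BT$, and restrict all fields to a segment $u=(u_0,\dots,u_N)$ of a row.

The next row is determined by $u$ and by $v=u_{0,m+1}-u_{0,m}$. It equals $\Phi_v(u)=(u_n+v+\psi_n)_n$, where
\begin{equation}
\label{psi}
\psi_0=0,\qquad \psi_{n+1}(b)-\psi_n(b)=\ln\Bigl(1+\eps_bE_{(b,n)}\exp\bigl(-(A\psi_n)(b)\bigr)\Bigr)
\end{equation}
and $\eps_b=\exp(-(Av)(b))$. This map is real analytic for all $u$ and $v$. Adding $tK^{-1}(1,\dots,1)^t$ to every $u_n$ multiplies all $E_e$ by $\exp(-t)$. So all $E_e$ can be made small, and then the differential $D\Phi_v$ is close to the identity.

Consider the fields
$$
V_a(v)=(D\Phi_v)^{-1}\frac{\pa\Phi_v}{\pa v(a)}
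$$
and their pullbacks $\Phi_{v'}^*V_a(v)$. Differentiating $J\circ\Phi_v=J$ shows that they annihilate every $m$-integral supported in the segment, on an open set of points and parameters. As in Proposition~\ref{rank}, these fields and their commutators have rank at most $rw$ there. Each factor of a commutator may have its own parameters. By analyticity, the bound holds wherever the fields are defined.

{\it First order.} For $v=v'=0$ and small $E_e$, formula~(\ref{psi}) gives $\Phi_0(u)=u+\sum_bX_b^0(u)+O(E^2)$. Hence
$$
V_a(0)=Z_a+O(E),\qquad \Phi_0^*V_a(0)-V_a(0)=\sum_bK_{ba}X_b^0+O(E^2).
$$
Since $K$ is nonsingular, each $Z_a$ and each $X_b^0$ is the leading term of a constant linear combination of our fields. Take the leading terms of the vanishing minors as $t\to+\infty$. We find that $\mathfrak L^0$ has rank at most $rw$ on every segment $[0,N]$. Conjugation by $T$ changes $X_a^0$ by a polynomial multiple of $Z_a$, so the bound holds on all segments.

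Proposition~\ref{rigidity} now applies. It shows that $A_{aa}=B_{aa}=\lambda_a\ne0$ and that $(K_{ab}/\lambda_b)$ is the Cartan matrix of a simple Lie algebra. It also shows that for adjacent nodes $C_{ab}=K_{ab}T^s$ and $C_{ba}=K_{ba}T^{1-s}$, where now $s\in\{0,1\}$. These exponents orient the Dynkin diagram, which is a tree. So after a renumbering $A$ is lower triangular and $B$ is upper triangular. It remains to prove that $\lambda_a=1$.

{\it Second order.} The matrix $A$ is now known to be nonsingular, so the $\eps_b$ are independent positive parameters. For fixed $u$ the fields $V_a$ are analytic in them near zero. The minors are multilinear in the fields, so the rank bound also holds for the Lie algebra generated by the Taylor coefficients of the $V_a$.

The function $\psi$ depends only on the products $\eps_bE_{(b,n)}$. Comparing $\pa\Phi_v/\pa v(a)$ with $D\Phi_v(Z_a)$, we get
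$$
V_a=Z_a+\sum_bB_{ba}(D\Phi_v)^{-1}\eps_b\frac{\pa\psi}{\pa\eps_b}.
$$
Set $\eps_b=0$ for $b\ne a$. Write $\eps=\eps_a$, $\lambda=\lambda_a$, $E_n=E_{(a,n)}$ and $s_n=E_0+\dots+E_{n-1}$. Then
$$
\psi_{n+1}(a)-\psi_n(a)=\eps E_n-\eps^2\bigl(\tfrac12E_n^2+\lambda E_ns_n\bigr)+O(\eps^3),\qquad X_a^0(E_n)=-\lambda E_n(E_n+2s_n).
$$
Substitution gives
$$
V_a=Z_a+\lambda\eps X_a^0+\lambda(\lambda-1)\eps^2W^0+O(\eps^3),
$$
where $W^0=W-\bigl(\sum_{n<0}E_n^2\bigr)Z_a$ and $W=\sum_{e\in a}E_e^2\theta_e$.

Suppose $\lambda\ne1$. Then $\mathfrak L^0$ and $W^0$ generate a Lie algebra of finite rank; the passage to all segments is the same as above. The field $W$ commutes with $T$, satisfies the same bound on positions as $X_a$, and differs from $W^0$ by a multiple of $Z_a$. So the proof of Proposition~\ref{finite} shows that $\mathfrak L$ and $W$ generate a finite-dimensional Lie algebra. However, on a single edge
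$$
(\ad\xi_e)^k(E_e^2\theta_e)=(-\lambda)^kk!\,E_e^{k+2}\theta_e\ne0.
$$
Thus the fields $(\ad X_a)^kW$ are nonzero and have distinct degrees. This contradiction gives $\lambda=1$. $\square$

\begin{remark}
\rm
Theorem~\ref{square} is narrower than Theorem~\ref{main}. We have not classified purely discrete systems with arbitrary steps and shifts, and we do not claim that the lattices~(\ref{dword}) exhaust the Darboux integrable ones.
\end{remark}

\end{document}
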